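# Properties of the Exact First Exit Time Density for Life Table Data: Uniform Bounds, Modes and the Gompertz Limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this paper we study the mortality model in which the health state is a Brownian motion around a concave mean $H(t)$ and death is the first passage to zero. The density fitted to life tables by Skiadas and Skiadas, with $H(t)=l-(bt)^c$, is the tangent approximation to this model, and it can exceed the true density by an arbitrarily large factor. We give explicit upper and lower bounds for the true density. Their ratio is bounded by an absolute constant for all ages, all $l,b>0$ and all $c>1$, and by $e$ when $c\ge2$. We then determine the number of modes. There is one when $1<c\le2$. When $c\ge4$ there are two below a sharp threshold in $l$, and one otherwise. Finally, for small $l$ and large $c$, we correct the formula for the modal age at death and show that the limiting death curve is the Gompertz curve.

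## Introduction

The idea that death follows the exhaustion of "vitality" was given a quantitative form by Strehler and Mildvan (1960) (1), and was turned into a first exit time model by Janssen and Skiadas (1995) (2). Skiadas and Skiadas (2011) (3) used a simple density of this type to describe infant and old age mortality together and to forecast the modal age at death. Their conclusions rest on the shape of that density. However, when the mean health state is curved, their formula only approximates the first exit time density. Our aim is to find the size and the shape of the exact one.

## The Stochastic Modeling

Let $H$ be concave and continuously differentiable on $[0,\infty)$, with $H(0)=l>0$. The health state is $H(t)+W_t$, where $W$ is a standard Brownian motion. We write $f(t)$ for the continuous density of the first time it reaches zero. Throughout, $N$ is a standard normal variable with density $\phi$ and distribution function $\Phi$. Up to normalization, the density of (3) is

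$$g(t)=\frac{L(t)}{t^{3/2}}\,\phi\!\left(\frac{H(t)}{\sqrt t}\right),\qquad L(t)=H(t)-tH'(t).$$

This is the tangent approximation of Strassen (1967) (4) and Daniels (1974) (5), as Skiadas (2012) (6) also notes. Its asymptotic accuracy was studied by Jennen and Lerche (1981) (7) and Jennen (1985) (8). Durbin and Williams (1992) (9) made it the first term of an alternating series of multiple integrals. Both methods are used in the vitality models of Zhu, Zhou and Wang (2024) (10).

The work closest to ours in method is that of Roberts and Shortland (1995) (11), who bound the hazard rate by comparison with linear boundaries. Downes and Borovkov (2008) (12) bound the density, but for the power law their lower bound gives nothing once $H(t)\le0$. Recently Liang (2026) (13) expanded the distribution function around a linear boundary, with an additive error controlled by the Cameron–Martin norm of the perturbation. To our knowledge, no earlier explicit bounds have a ratio that stays bounded over all ages and parameters.

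Less is known about the shape. Rösler (1980) (14) proved unimodality, and Jedidi and Simon (2015) (15) the bell shape, for time-homogeneous diffusions hitting a fixed level. These results do not cover a curved $H$. For $c=2$, Salminen (1988) (16) and Groeneboom (1989) (17) expressed $f$ through Airy functions, but we know of no earlier proof of unimodality even in that case.

## Properties of the Stochastic Model

Fix an age $t$ and put

$$K(u)=t^{-1/2}\left[(1+u)H\!\left(\frac t{1+u}\right)-H(t)\right],\qquad u\ge0 .$$

Then $K(0)=0$, and $K'(u)=L(t/(1+u))/\sqrt t$ decreases from $a=L(t)/\sqrt t$ to $x=l/\sqrt t$. For $x<\lambda<a$ let $u=u(\lambda)$ solve $K'(u)=\lambda$. The solution is unique except for countably many $\lambda$. Set

$$\eta=K(u)/\sqrt u,\qquad \beta=2\lambda\sqrt u,\qquad d=a\sqrt u-\eta .$$

Concavity gives $d\ge0$ and $\beta\le2\eta$. Define

$$\Psi_\delta=\frac{\int_0^\infty(z+\delta)\,\beta z\,e^{-\beta z}\phi(z-\eta)\,dz}{\int_0^\infty(z+\delta)(1-e^{-\beta z})\phi(z-\eta)\,dz},\qquad I_-=\int_x^a\Psi_0\frac{d\lambda}\lambda,\qquad I_+=\int_x^a\Psi_d\frac{d\lambda}\lambda .$$

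Completing the square expresses $\Psi_\delta$ through $\phi$ and $\Phi$, so $I_-$ and $I_+$ are single integrals of explicit functions.

**Theorem 1.** *At every age,*

$$g(t)\,e^{-I_+}\le f(t)\le g(t)\,e^{-I_-}.$$

**Theorem 2.** *(a) If $L(r)>l$ for $r>0$ and $r/\sqrt{L(r)-l}$ is convex, then $I_+-I_-\le1$ at every age. This covers $H=l-(bt)^c$ with $c\ge2$ and $H=l-A(e^{\gamma t}-1)$ with $A,\gamma>0$, with any linear term added.*

*(b) For $H=l-(bt)^c$ with $c>1$ and any $l,b,t>0$,*

$$I_+-I_-\le\min\Big\{8,\ \sum_{j\ge2}\frac{c}{j\,(j(c-1)+1)}\Big\}.$$

The series equals $1$ at $c=2$ and decreases in $c$. Thus for $c\ge2$ the geometric mean of the two bounds is always within a factor $\sqrt e$ of $f$.

The derivation has four steps: 1) a Bessel bridge representation, 2) comparison properties, 3) a deformation of the tangent into the true boundary, and 4) an estimate of the gap.

**1) The representation.** This step is known in substance; see (16), (17) and Borovkov and Downes (2010) (18). Let $h$ be concave and Lipschitz on $[0,1]$, with $h(0)=x>0$ and $h(1)=0$. Put $a=-h'(1)$, and let $\kappa=-h''$ as a measure. For a standard Brownian bridge $B$ define

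$$P_\varepsilon=P\big(B_s+h(s)+\varepsilon s>0\text{ on }[0,1]\big),\qquad D=\lim_{\varepsilon\downarrow0}\frac{P_\varepsilon}{2\varepsilon}.$$

Remove the shift $h(s)-x(1-s)$ by the Cameron–Martin formula. A Brownian bridge from $x$ to $\varepsilon$ stays positive with probability $1-e^{-2x\varepsilon}$, and conditioned on this event it is a three-dimensional Bessel bridge. Letting $\varepsilon\downarrow0$ gives

$$D=x\,e^{-\frac12\int_0^1(h'+x)^2}\,E\exp\int\Big(|x(1-s)\mathbf e+\mathbf B_s|-x(1-s)\Big)\kappa(ds),\tag{E1}$$

where $\mathbf B$ is a standard bridge in $\mathbb R^3$ and $\mathbf e$ is a unit vector.

Now take $h(s)=(H(ts)-sH(t))/\sqrt t$. A Brownian motion conditioned on its hitting time of zero is a Bessel bridge, so Girsanov's theorem produces the same expectation and gives

$$f(t)=t^{-1}\phi\big(H(t)/\sqrt t\big)\,D,\qquad f/g=D/a.\tag{E2}$$

Under the substitution $s=1/(1+u)$ we have $h(s)/s=K(u)$, and $B_s/s$ becomes a Brownian motion. Hence $P_\varepsilon$ is also the probability that $\varepsilon+W_u+K(u)>0$ for all $u\ge0$. We write $D[h]$ or $D(K)$ as convenient.

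**2) The comparisons.** The quantity $D$ is nondecreasing in $h$, and $x\le D\le a$ by comparison with the chord and the tangent. It is log-concave in $h$, because the Gaussian measure of a translated convex set is log-concave in the translation (Prékopa (19)).

Adding $z(1-s)$ to $h$ raises both $x$ and $a$ by $z$. Under this change,

$$D/x\ \text{ is nonincreasing and }\ D/a\ \text{ is nondecreasing.}\tag{E3}$$

The first claim follows from (E1), since $|r\mathbf e+\mathbf B_s|-r$ is nonincreasing in $r$. For the second, $P_\varepsilon/(1-e^{-2a\varepsilon})$ is the probability that a Bessel bridge from $a$ to $\varepsilon$ stays above $a(1-s)-h(s)$. This obstacle does not change. The bridge is stochastically increasing in its starting point, as one sees by letting two copies coalesce when they meet.

**3) The deformation.** Suppose first that $K$ is piecewise linear with finitely many corners. Let $K_\lambda$ vanish at $0$ and have derivative $\max(K',\lambda)$. Then $K_x=K$ and $D(K_a)=a$.

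Let $\lambda$ lie between the two slopes at a corner $u$, and condition on $\varepsilon+W_u+K(u)=z\sqrt u$. The probability of survival after $u$ is $1-e^{-\beta z}$. The path before $u$, reversed and rescaled, is $B_s+h_z(s)+\varepsilon s/\sqrt u$, where

$$h_z(s)=z(1-s)+u^{-1/2}\big[K(u(1-s))-(1-s)K(u)\big].$$

Here $h_z(0)=z$ and $-h_z'(1)=z+d$. This path stays positive with probability at most $2(z+d)\varepsilon/\sqrt u$. With $w(z)=D[h_z]$, dominated convergence gives

$$D(K_\lambda)=u^{-1/2}\int_0^\infty w(z)(1-e^{-\beta z})\phi(z-\eta)\,dz.\tag{E4}$$

Only $\beta$ depends on $\lambda$ here. Therefore $\lambda\,\partial_\lambda\log D(K_\lambda)$ is the mean of $\psi(\beta z)$ under the normalized integrand of (E4), where

$$\psi(r)=r/(e^r-1),\qquad\psi(0)=1 .$$

The function $\psi$ is decreasing. By (E3), $w(z)/z$ is nonincreasing and $w(z)/(z+d)$ is nondecreasing. Comparing likelihood ratios gives

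$$\Psi_0\le\lambda\,\partial_\lambda\log D(K_\lambda)\le\Psi_d .$$

Integrating in $\lambda$ yields $I_-\le\log(a/D)\le I_+$.

In general, interpolate $h$ linearly at the points $i/n$. The corresponding $K_n$ are piecewise linear, and $D(K_n)\to D(K)$ by (E1). Also $a_n\to a$, and $u_n(\lambda)\to u(\lambda)$ for almost every $\lambda$. Since $0\le\Psi_\delta\le1$, the integrals converge. This proves Theorem 1. ∎

**4) The gap.** Let $Z>0$ have density proportional to $(1-e^{-\beta z})\phi(z-\eta)$, with mean $\bar z$. By likelihood ratios, $Z$ is stochastically larger than both $\eta+N$ and $|N|$. Its density is a unit normal density times a log-concave function, so $\operatorname{Var}Z\le1$ by the Brascamp–Lieb inequality (20). Now

$$\Psi_\delta=E\psi(\beta Z)+\frac{\operatorname{Cov}(Z,\psi(\beta Z))}{\bar z+\delta}.$$

We have $-\frac12\le\psi'\le0$, $\psi(r)\le e^{-r/2}$ and $\beta\le2\eta$. It follows that

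$$\Psi_d-\Psi_0\le\frac\beta2\Big(\frac1{\bar z}-\frac1{\bar z+d}\Big),\qquad \Psi_d\le E\psi\big(\beta(\eta+N)^+\big)\le e^{-\beta\eta/4}.\tag{E5}$$

Put $G(u)=K(u)-xu$ and $a_0=a-x$. Since $\bar z\ge\eta$, the first bound is at most $\lambda(u/K-1/a)\le\lambda(u/G-1/a_0)$. With $\mu=\lambda-x=G'(u)$ we obtain

$$I_+-I_-\le\int_0^{a_0}\frac{u}{G(u)}\,d\mu-1.\tag{E6}$$

Under the hypothesis of (a), $(G')^{-1/2}$ is convex, being a multiple of the perspective of $r/\sqrt{L(r)-l}$. Bounding it by its chord on $[0,u]$ and integrating gives $G(u)/u\ge\sqrt{a_0\mu}$. The integral in (E6) is therefore at most $2$.

For the power law, $r/\sqrt{L(r)-l}$ is a multiple of $r^{1-c/2}$, which is convex when $c\ge2$. For the exponential law it is a multiple of $e^{-\Lambda(\gamma r)/2}$, where $\Lambda$ is the cumulant function of the density $2s$ on $[0,1]$. There $\Lambda'\ge2/3$ and $\Lambda''\le\Lambda'(1-\Lambda')\le\Lambda'^2/2$, which gives convexity. A linear term does not change $L$. This proves (a).

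For (b) put $m=c-1$ and $y=(bt)^c/\sqrt t$, so that $G(u)=y(1-(1+u)^{-m})$. The integral in (E6) is

$$cm\int_0^1\frac{s^{m-1}(1-s)}{1-s^m}\,ds=\sum_{j\ge1}\frac c{j(jm+1)},$$

and the first term of this series is $1$.

It remains to prove the bound $8$ for $1<c<2$. Put $\beta_0=2G'(u)\sqrt u\le\beta$. Then $|d\lambda|/\lambda=(\beta_0/\beta)\,c\,du/(1+u)$. Using (E5) with $\bar z\ge\sqrt{2/\pi}$,

$$I_+-I_-\le\int_0^\infty\min\big(0.63\beta_0,\ e^{-\beta_0^2/8}\big)\frac{c\,du}{1+u}.$$

The range $u\le3$ contributes at most $2\log4$. For $u\ge3$, $\beta_0$ decreases and $c\,du/(1+u)\le3|d\beta_0|/\beta_0$. Splitting at $\beta_0=2$, this range contributes at most $3(1.26+0.40)$. The total is less than $8$. ∎

## Parameter Analysis

From now on $H(t)=l-(bt)^c$ with $c>1$. We use

$$m=c-1,\qquad p=c-\tfrac12,\qquad T_0=b^{-2c/(2c-1)},\qquad \ell=l/\sqrt{T_0}.$$

The age $T_0$ is the approximate modal age of (3). As age increases, the point $x=l/\sqrt t$, $y=(t/T_0)^p$ moves along the curve $yx^{2p}=\ell^{2p}$. A mode means a local maximum of $f$.

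**Theorem 3.** *(a) If $1<c\le2$, then $f$ has exactly one mode for all $l,b>0$.*

*(b) For each $c\ge4$ there is a threshold $\ell_c$ such that $f$ has exactly two modes when $\ell<\ell_c$ and exactly one when $\ell\ge\ell_c$. It satisfies*

$$\sqrt3\,c^{-4/(2c-1)}\le\ell_c\le\sqrt3\,c^{-2/(2c-1)}.$$

*In both cases exactly one critical point has $y\ge1/c$. We call it the old age mode $T$.*

The proof starts from the logarithmic slope of $f$ and then treats the two ranges of $c$ in turn.

**1) The logarithmic slope.** Here $h(s)=x(1-s)+y(s-s^c)$ and $a=x+my$, so $\log D(x,y)$ is concave. Let

$$\nu(ds)=cm\,s^{c-2}(1-s)\,ds,\qquad n_s=\Big|x\mathbf e+\frac{\mathbf B_s}{1-s}\Big|,\qquad V=y\int n_s\,\nu(ds).$$

The measure $\nu$ is a probability, and $n_s$ is a Bessel process started at $x$ and observed at time $\rho=s/(1-s)$. Formulas (E1) and (E2) read

$$f(t)=\frac{\phi(x-y)D(x,y)}{t}=\frac{x\phi(x)}t\,e^{-c^2y^2/(4p)}\,Ee^V.\tag{E7}$$

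We may differentiate three times under this expectation. The $x$-derivatives of $n=n_s$ satisfy

$$|n_x|\le1,\qquad0\le n_{xx}\le1/n,\qquad|n_{xxx}|\le2/n^2 .$$

Three-dimensional Brownian motion is transient and avoids a given line at positive times, so $V$ is almost surely smooth for $x>0$. Since $V\le xy+cy\sup|\mathbf B|$, it has all exponential moments. The density of $n_s$ at $r$ is

$$\frac r{x\sqrt\rho}\,\phi\Big(\frac{r-x}{\sqrt\rho}\Big)\big(1-e^{-2rx/\rho}\big).$$

Splitting at $r=x/2$ shows that $En_s^{-2}\le6/x^2$, and that $\sup_sEn_s^{-q}$ is locally bounded in $x$ for $0<q<3$. By Hölder's inequality, the derivatives of $e^V$ up to third order are locally bounded in some $L^q$ with $q>1$. This justifies the differentiation.

Let a dot denote differentiation in $\log t$, so that $\dot x=-x/2$ and $\dot y=py$. Put $F=tf'/f$, $e_1=xD_x/D$ and $e_2=yD_y/D$. Then

$$F=\tfrac12x^2+mxy-py^2-1-\tfrac12e_1+pe_2.\tag{E8}$$

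From (E3), concavity in $y$, $D(x,0)=x$ and $D\le x+my$ we get

$$\frac x{x+my}\le e_1\le1,\qquad e_2\le y\,\alpha(x)\le\frac{my}x,\tag{E9}$$

where $\alpha(x)=\partial_y\log D(x,0)=\int(En_s-x)\,\nu(ds)$.

**2) A test for critical points.** At a zero of $F$, replace $\log D$ by its tangent plane. This gives a smooth majorant of $\log f$ that touches it at that point. Its first derivative in $\log t$ vanishes there, and its second derivative is

$$U=-\tfrac12x^2+m^2xy-2p^2y^2+\tfrac14e_1+p^2e_2 .$$

If $U<0$, the point is a strict local maximum of $f$. Using $F=0$ to eliminate either $e_2$ or $e_1$, we find

$$4U=4p+2ce_1-(2c+1)x^2-2mxy-4p^2y^2,\tag{E10}$$

$$4U=-2-x^2+4pmxy+4pce_2-4p(p+c)y^2.\tag{E11}$$

An interval on which all critical points are strict maxima contains at most one of them. By (E10), for every $c>1$ there is thus at most one critical point with

$$y\ge\bar y=\sqrt{6c-2}\,/(2c-1).$$

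At least one mode exists, because $0<f\le g$ and $g$ tends to zero at both ends.

**3) The case $c\le2$.** The mean $En_s$ increases with $s$, and $\nu$ is stochastically increasing in $c$. So $\alpha(x)$ is at most its value at $c=2$. We have $\partial_\rho En_s=En_s^{-1}=P(\rho N^2<x^2)/x$, and so this value is

$$\int_0^\infty\frac{P(\rho N^2<x^2)}{x(1+\rho)^2}\,d\rho=E\frac x{x^2+N^2}=\int_0^\infty e^{-xr-r^2/2}dr=:M(x).$$

This is the Mills ratio $(1-\Phi)/\phi$. It is convex and decreasing, with $M(0)=\sqrt{\pi/2}$ and $M(3/4)<0.76$.

At a critical point, (E8), (E9) and maximization over $y$ give

$$0<e_1\le x^2-2+\frac{(mx+p\alpha)^2}{2p}\le x^2-2+\tfrac13\big(x+\tfrac32M(x)\big)^2 .$$

The right side is convex, and it is negative at $x=0$ and at $x=3/4$. Hence $x>3/4$ and $\alpha^2<2/3$. Maximizing (E11) over $y$ and using the Cauchy–Schwarz inequality,

$$4U\le-2-x^2+\tfrac37(x+2\alpha)^2\le(x^2+2)\big[\tfrac37(1+2\alpha^2)-1\big]<0 .$$

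Every critical point is a strict maximum, which proves (a).

**4) Estimates for $c\ge4$.** Now $m\ge3$, $p\le7m/6$ and $c\le4m/3$. Let $\langle\cdot\rangle$ denote expectation with weight $e^V/Ee^V$. Variances and covariances below refer to this weight. Put

$$\xi=\frac{xy}2\int n_x\,d\nu,\qquad\chi=\frac{x^2y}4\int n_{xx}\,d\nu,\qquad\zeta=\frac{x^3y}8\int n_{xxx}\,d\nu .$$

Then $|\xi|\le xy/2$ and $\chi\ge0$. The first three derivatives of $V$ in $\log t$ are

$$V_1=pV-\xi,\qquad V_2=pV_1-m\xi+\chi,\qquad V_3=p^3V-(p^2+pm+m^2)\xi+3m\chi-\zeta .$$

The mean $En_s$ is even and convex in $x$, and at least $x$. So $v=\langle V\rangle\ge EV\ge y\max(x,\alpha(0))$. A beta integral and Watson's inequality (21), $\Gamma(r+1)/\Gamma(r+\frac12)>\sqrt{r+1/4}$ for $r\ge0$, give

$$\alpha(0)=\frac{\sqrt2\,\Gamma(c-\frac12)}{\Gamma(c-1)}>\sqrt{2c-5/2}>\frac73 .$$

Given $n_s=r$, the Bessel path is stochastically increasing in $r$, by the coalescing coupling on each side of $s$. Hence $E[e^V\mid n_s=r]$ is nondecreasing, and $\langle n_s^{-2}\rangle\le En_s^{-2}\le6/x^2$. Using also $|\xi|\le v/2$ and $p-m=\frac12$, we obtain

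$$\langle V_1\rangle\ge mv,\qquad\langle V_2\rangle\ge m^2v,\qquad\langle V_3\rangle\ge m^3v+3m\langle\chi\rangle-\tfrac32xy.\tag{E12}$$

The second form of (E7) gives

$$F=\tfrac12(x^2-3-c^2y^2)+\langle V_1\rangle.\tag{E13}$$

**5) The old age mode.** Since $\langle V_1\rangle\ge p\alpha(0)y-xy/2$,

$$F\ge Q(y)=p\alpha(0)y-\big(\tfrac12c^2+\tfrac18\big)y^2-\tfrac32 .$$

We have $Q(1/c)\ge\frac{49}{24}-2-\frac1{128}>0$. Also

$$\frac{Q(\bar y)}{3c-1}\ge\sqrt{\frac{c-5/4}{3c-1}}-\frac{4c^2+1}{4(2c-1)^2}-\frac3{2(3c-1)}\ge\frac12-\frac{65}{196}-\frac3{22}>0,$$

because each term is worst at $c=4$. As $Q$ is concave, $F>0$ for $1/c\le y\le\bar y$. By step 2 and the decay of $f$, there is exactly one critical point with $y\ge1/c$, and it is a mode.

**6) The early ages.** For $y\le1/c$, (E12) gives $\langle V_1\rangle\ge7cy/4$, so

$$F\ge\tfrac12(x^2-3)+\tfrac54cy.\tag{E14}$$

All remaining zeros therefore lie in $\Omega=\{0<x<\sqrt3,\ 0<y<1/c\}$. The corresponding ages form an interval, possibly empty, with $F>0$ at its ends. We claim that in $\Omega$ the equation $\dot F=0$ implies $\ddot F>0$.

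Differentiating (E13),

$$\dot F=-\tfrac12x^2-pc^2y^2+\langle V_2\rangle+\operatorname{Var}V_1 .$$

If this vanishes, then

$$\tfrac73m^2y\le m^2v\le\tfrac32+pc^2y^2 .$$

The concave function $\frac73m^2y-pc^2y^2$ is at least $7m/12>3/2$ at both $y=1/(2c)$ and $y=1/c$. Hence $y<1/(2c)$, and then $m^2v\le\frac32+\frac p4\le m$.

Put $Y=V_1-\langle V_1\rangle$ and $\sigma^2=\langle Y^2\rangle$. Since $V\ge0$, we have $Y\ge-(p+1)v\ge-m$. Consequently

$$\langle Y^3\rangle\ge-m\sigma^2,\qquad\langle YV_2\rangle\ge p\sigma^2-\tfrac12m\sigma xy-m\langle\chi\rangle .$$

Insert these bounds and (E12) in

$$\ddot F=\tfrac12x^2-2p^2c^2y^2+\langle V_3\rangle+3\langle YV_2\rangle+\langle Y^3\rangle .$$

The terms in $\langle\chi\rangle$ cancel. The terms in $\sigma$ are at least $2m\sigma^2-\frac32m\sigma xy\ge-\frac9{32}mx^2y^2$. Therefore

$$\frac{\ddot F}y\ge\frac73m^3-p^2c-\frac{3\sqrt3}2-\frac{27}{64}\ge\frac{14}{27}m^3-4>0 .$$

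This proves the claim. So $F$ has at most one critical point on the interval, and it is a minimum. It follows that $f$ has two modes if $F<0$ somewhere on the interval, and one mode otherwise.

**7) The threshold.** In $\Omega$ we have

$$y\,\partial_yF=-c^2y^2+\langle V_1\rangle+p\operatorname{Var}V-\operatorname{Cov}(\xi,V)\ge\frac34cy-\frac{x^2y^2}{16p}>0 .$$

Thus the open set $\Omega_-=\Omega\cap\{F<0\}$ is stable under lowering $y$. The age curve meets it exactly when

$$\ell^{2p}<\ell_c^{2p}:=\sup_{\Omega_-}yx^{2p}.$$

By (E14), $y<2(3-x^2)/(5c)$ on $\Omega_-$. Maximizing over $x$ gives $\ell_c^{2p}\le6\cdot3^p/(5ecp)\le3^p/c^2$.

In the other direction, (E8) and (E9) give

$$F\le\tfrac12(x^2-3)+my(x+c/x).$$

Take $x^2=3-3/c$ and $y=3/(2c^3)$. Then $m(x+c/x)\le m(\sqrt3+2c/3)<c^2$, so $F<0$. Since $(1-1/c)^p\ge(3/4)^4$, we get $\ell_c^{2p}\ge3^p/c^4$. This proves (b). ∎

Theorem 3 decides the shape of $f$ for all four parameter sets fitted in (3). The med-fly value $c=1.3$ gives one mode. For USA females in 2004, $\ell\approx1.44$ and $\ell_c<1.23$. For USA males, $\ell\approx1.28$ and $\ell_c<1.20$. Both give one mode. For Swedish females in 1751–1825, $\ell\approx0.07$ and $\ell_c>0.80$, so there are exactly two.

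The forecasts of (3) use vanishing $l$ and large $c$, where their formula gives $(T_{\max}/T_0)^{2c-1}\to1$. The exact model has a different limit.

**Theorem 4.** *Let $c\to\infty$ and $\ell\to\ell_*\in[0,\infty)$. Then $(T/T_0)^p$ converges to the unique positive root of*

$$y(y-\ell_*)=1+\psi(2\ell_*y).$$

*If $\ell_*=0$, then*

$$\Big(\frac T{T_0}\Big)^{2c-1}\to2,\qquad\frac{f\big(Te^{r/(2c-1)}\big)}{f(T)}\to\exp(1+r-e^r).$$

*The last limit is the Gompertz death curve. The convergence is locally uniform in $r$, together with the first derivative.*

*Proof.* We have $K(u)\le\min(au,\,xu+y)$, and the right side has a single corner at $u=1/m$. Apply (E4) to it, with $w(z)=z$. The integrand is nonnegative on the whole line, and integrating over the whole line gives

$$D\le a-(a-2x)e^{-2xy}\le my(1-e^{-2xy})+2x.\tag{E15}$$

In particular $f(t)/g(t)\to0$ as $l\to0$ with $b,c,t$ fixed.

For the lower bound, fix $x,y>0$ and let $c\to\infty$. Put $\omega=(\lambda-x)/(my)=(1+u)^{-c}$. Then $K(u)\ge y(1-\sqrt\omega)$ and $\beta\eta=2\lambda K(u)$. For fixed $\lambda$ we have $\beta\to0$ and $K(u)\to y$, so (E5) gives $\limsup\Psi_d\le\psi(2\lambda y)$.

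On $\omega\le1/4$, (E5) supplies the dominating function $e^{-\lambda y/4}$. The range $\omega\ge1/4$ contributes to $I_+$ at most

$$4\int_{1/4}^1e^{-my^2\omega(1-\sqrt\omega)/2}\,d\omega\to0 .$$

Therefore

$$\limsup I_+\le\int_x^\infty\psi(2\lambda y)\frac{d\lambda}\lambda=-\log(1-e^{-2xy}).$$

By Theorem 1 and (E15), $D/(mx)\to y(1-e^{-2xy})/x$.

This limit persists when $x\to\ell_*$ together with $c\to\infty$, with the value $2y^2$ if $\ell_*=0$. The upper bound is again (E15). For the lower bound, use (E3) to compare with any fixed $x'>\ell_*$, and let $x'\downarrow\ell_*$.

The logarithms are concave in $y$, so their derivatives also converge, and $e_2\to1+\psi(2\ell_*y)$ locally uniformly in $y>0$. This holds for every sequence $x\to\ell_*$. It therefore holds along the age curve, where $x=\ell y^{-1/(2p)}$. By (E8),

$$F/p\to\ell_*y-y^2+1+\psi(2\ell_*y).$$

After division by $y$, the limit decreases strictly from $+\infty$ to $-\infty$. So $F$ has a zero approaching its unique root, and by Theorem 3 this zero is $T$. When $\ell_*=0$ the root is $\sqrt2$. At $t=Te^{r/(2p)}$ we then have $\partial_r\log f=F/(2p)\to1-e^r$, and integration completes the proof. ∎

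On the same scale the simplified density of (3) tends to $\exp\big((1+r-e^r)/2\big)$, the square root of the true limit. The modal age needs the extra factor $2^{1/(2c-1)}$, which is about $1.026$ at the forecast value $c=14$.

The longevity tangent of (3) can also be read from the limit curve. Its right inflection point is at $e^r=(3+\sqrt5)/2$, and the tangent there meets the axis at $r\approx1.58$. About $0.8\%$ of the area under the curve lies beyond this point, so the intercept marks a high quantile of the age at death and not a maximum life span.

## Summary and Conclusions

We have enclosed the first exit time density of every smooth concave health state function between two explicit bounds. For the power law and the exponential law they determine the density within an absolute factor, at every age and for all parameter values. The tangent formula has no such guarantee, and its relative error is unbounded as $l\to0$.

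For $c\ge4$, which includes all the human fits quoted above, the exact model has one old age mode, and one earlier mode precisely when the initial health state is below a threshold. For $1<c\le2$ it is always unimodal. In the forecasting regime its old age deaths follow the Gompertz curve, with a later modal age than the tangent formula predicts.

Two questions remain open. For $2<c<4$ we have proved that there is at most one mode beyond an explicit age, but we have not determined the total number. Theorem 4 is a limit statement and gives no error bound at fixed $c$. We have fitted no data, and the parameters quoted from (3) were estimated with $g$, so new forecasts would require estimating them again with $f$.

## References

1. B. L. Strehler and A. S. Mildvan, General theory of mortality and aging, *Science* 132, 14–21 (1960).
2. J. Janssen and C. H. Skiadas, Dynamic modelling of life-table data, *Appl. Stoch. Models Data Anal.* 11, 35–49 (1995).
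3. C. H. Skiadas and C. Skiadas, Properties of a stochastic model for life table data: exploring life expectancy limits, arXiv:1101.1796 (2011).
4. V. Strassen, Almost sure behavior of sums of independent random variables and martingales, *Proc. Fifth Berkeley Symp.* II(1), 315–343 (1967).
5. H. E. Daniels, The maximum size of a closed epidemic, *Adv. Appl. Probab.* 6, 607–621 (1974).
6. C. H. Skiadas, The health state function, the force of mortality and other characteristics resulting from the first exit time theory applied to life table data, arXiv:1202.1581 (2012).
7. C. Jennen and H. R. Lerche, First exit densities of Brownian motion through one-sided moving boundaries, *Z. Wahrsch. verw. Gebiete* 55, 133–148 (1981).
8. C. Jennen, Second-order approximations to the density, mean and variance of Brownian first-exit times, *Ann. Probab.* 13, 126–144 (1985).
9. J. Durbin, with an appendix by D. Williams, The first-passage density of the Brownian motion process to a curved boundary, *J. Appl. Probab.* 29, 291–304 (1992).
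10. X. Zhu, K. Q. Zhou and Z. Wang, A new paradigm of mortality modeling via individual vitality dynamics, arXiv:2407.15388 (2024).
11. G. O. Roberts and C. F. Shortland, The hazard rate tangent approximation for boundary hitting times, *Ann. Appl. Probab.* 5, 446–460 (1995).
12. A. N. Downes and K. Borovkov, First passage densities and boundary crossing probabilities for diffusion processes, *Methodol. Comput. Appl. Probab.* 10, 621–644 (2008).
13. V. Liang, Taylor expansions for first-passage time distributions of Brownian motion with moving boundaries, arXiv:2611.25833 (2026).
14. U. Rösler, Unimodality of passage times for one-dimensional strong Markov processes, *Ann. Probab.* 8, 853–859 (1980).
15. W. Jedidi and T. Simon, Diffusion hitting times and the bell-shape, arXiv:1503.08549 (2015).
16. P. Salminen, On the first hitting time and the last exit time for a Brownian motion to/from a moving boundary, *Adv. Appl. Probab.* 20, 411–426 (1988).
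17. P. Groeneboom, Brownian motion with a parabolic drift and Airy functions, *Probab. Theory Related Fields* 81, 79–109 (1989).
18. K. Borovkov and A. N. Downes, On boundary crossing probabilities for diffusion processes, *Stochastic Process. Appl.* 120, 105–129 (2010).
19. A. Prékopa, On logarithmic concave measures and functions, *Acta Sci. Math. (Szeged)* 34, 335–343 (1973).
20. H. J. Brascamp and E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22, 366–389 (1976).
21. G. N. Watson, A note on Gamma functions, *Edinburgh Math. Notes* 42, 7–9 (1959).
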